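\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\hyp}{\mathbb{H}^{m+1}}
\newcommand{\dS}{d\mathbb{S}^{m+1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Alexandrov's problem in $\hyp$]{A short solution of Alexandrov's problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

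\begin{abstract}
Bertrand and Castillon characterized the measures on the unit sphere that arise as the Gauss curvature measure of a hyperbolic convex body, and showed that the measure determines the body. Their proof combines a non-smooth Cauchy--Crofton formula in de Sitter space with a discretization of a nonlinear Kantorovich problem.

We give a short proof of the whole theorem, using elementary convex geometry in the Klein model. An integration by parts shows that the total curvature is strictly increasing, and uniqueness follows by taking the convex hull of two solutions. For existence we maximize a functional over the convex bodies contained in a fixed ball. Two direct estimates keep the boundary of the maximizer away from the center and from the boundary of this ball.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

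\section*{Introduction}

\subsubsection*{The Euclidean problem}
Let $m\ge1$ and let $\sigma$ be the Riemannian measure of the unit sphere $\Sm\subset\R^{m+1}$. Consider a Euclidean convex body with the origin in its interior. Its Gauss curvature measure assigns to a set of directions the $\sigma$-measure of the outer normals at the boundary points lying in these directions. A.D.~Alexandrov \cite{Alexandrov,Alexandrov-book} proved that the measures obtained in this way are those of mass $\sigma(\Sm)$ that satisfy condition (2) below, and that the body is unique up to dilation.

V.~Oliker \cite{Oliker-2} later gave a variational proof, and J.~Bertrand \cite{Bertrand} a proof by optimal transport. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ} replaced $\sigma$ by any absolutely continuous measure. They maximize a functional directly over convex bodies, the main step being a bound on the ratio of the outer and inner radii.

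\subsubsection*{The hyperbolic problem}
In the hyperbolic space $\hyp$ the unit normals of a convex body form a hypersurface of the de Sitter space, and the area of this hypersurface takes the place of $\sigma$ (Definition~\ref{def-mu}). The total curvature now depends on the body, and there is no invariance under dilations. Smooth versions of the problem have been treated by PDE methods \cite{Oliker-1,Yang,Li-Zhang}. In particular, F.~Yang \cite{Yang} solved it for smooth densities larger than $1$, and H.~Li and R.~Zhang \cite{Li-Zhang} for smooth positive even densities of mass larger than $\sigma(\Sm)$. The complete answer is due to J.~Bertrand and P.~Castillon \cite{BC}.

To state it, fix a point $o\in\hyp$. A \emph{convex body} is a compact convex subset of $\hyp$ with $o$ in its interior. A subset $\omega$ of $\Sm$ is \emph{convex} if it is the trace of a convex cone, and its polar set is $\omega^*=\{\eta\in\Sm\mid \xi\cdot\eta\le0\text{ for all }\xi\in\omega\}$.

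\begin{theorem}[Bertrand--Castillon]\label{thm-main}
Let $\mu$ be a finite Borel measure on $\Sm$. There is a convex body in $\hyp$ with curvature measure $\mu$ if and only if
\begin{enumerate}
\item $\mu(\Sm)>\sigma(\Sm)$;
\item $\mu(\Sm\setminus\omega)>\sigma(\omega^*)$ for every non-empty convex set $\omega\subsetneq\Sm$ (Alexandrov's condition);
\item $\mu(\{\xi\})<\frac12\sigma(\Sm)$ for every $\xi\in\Sm$ (vertex condition).
\end{enumerate}
This convex body is then unique.
\end{theorem}

Since $\emptyset^*=\Sm$, condition (1) is the case $\omega=\emptyset$ of the inequality in (2), and we treat the two together.

Our purpose is to give a simpler proof of this theorem. It departs from the proof in \cite{BC}, the only complete one we know, at four points.
\begin{itemize}
\item The strict monotonicity of the total curvature follows from one integration by parts on $\Sm$. No integral geometry in de Sitter space is needed.
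\item Uniqueness follows from this global monotonicity, applied to the convex hull of two solutions. This replaces the Cauchy--Crofton formula for non-smooth hypersurfaces with boundary.
\item The inner radius of a maximizing sequence is bounded below by integrating an inequality between two distribution functions. This replaces the discretization of $\mu$ and the ordering of sequences by their rates of divergence.
\item We maximize among the bodies contained in a fixed ball, and a pointwise inequality shows that the maximizer does not touch the boundary of the ball. This replaces the asymptotic analysis of bodies with an ideal point.
\end{itemize}

Several ingredients are borrowed. From \cite{BC} we take the formula of Lemma~\ref{lem-formula}, the device of cutting a body by a cone to obtain (2), and the functional together with its first variation, which extend those of \cite{Oliker-2}. Making Alexandrov's condition uniform by Hausdorff compactness is an idea of \cite{Bertrand}. The monotonicity of the total curvature is proved in \cite{BC} and, for smooth hypersurfaces, goes back to A.~Borb\'ely \cite{Borbely}; see also \cite{Ghomi-Spruck}. Our use of the convex hull is modeled on the classical fact that the maximum of two subsolutions is a subsolution. Everything we need from these sources is proved below. We quote only textbook facts on Euclidean convex sets \cite[\S1.7, \S1.8]{Schneider}.

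\subsubsection*{Plan of the paper}
Section~\ref{sec-geometry} sets up the Klein model. In Section~\ref{sec-measure} we compute the curvature measure, then prove the necessity of (1)--(3) and uniqueness. The optimization problem is introduced in Section~\ref{sec-optim} and solved in Section~\ref{sec-solving}, which gives existence. Two standard Euclidean lemmas are proved in Appendix~\ref{app}.

\section{Convex sets in the Klein model}\label{sec-geometry}

\subsection{The setting}
Endow $\R\times\R^{m+1}$ with the Lorentzian product $\langle(s,x),(t,y)\rangle=-st+x\cdot y$. The de Sitter space $\dS$ is the quadric $\{\langle z,z\rangle=1\}$, and $\hyp$ is the sheet of $\{\langle z,z\rangle=-1\}$ containing $o=(1,0)$. Let $\Bb$ be the open unit ball of $\R^{m+1}$. The Klein model is the diffeomorphism
$$
p:\Bb\to\hyp,\qquad p(x)=\frac{(1,x)}{\sqrt{1-|x|^2}}.
$$
It maps segments to geodesic segments, and the radius directed by $\xi\in\Sm$ to the geodesic ray leaving $o$ with velocity $\xi$.

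Let $\cK$ be the set of non-empty compact convex subsets of $\Bb$, with the Hausdorff distance. Let $\cK_o\subset\cK$ consist of those with $0$ in their interior. The convex bodies of $\hyp$ are exactly the sets $p(K)$ with $K\in\cK_o$.

We write $\nabla$, $\dv$ and $\Delta=\dv\nabla$ for the operators of the round metric $\can$ of $\Sm$, and $B(\xi,\theta)$ for its open balls.

\subsection{Support functions and contact points}
The support function of $K\in\cK$ is the Lipschitz function $h_K(\eta)=\max_{x\in K}x\cdot\eta$ on $\Sm$. Call $\eta$ \emph{regular} for $K$ if this maximum is attained at a single point, denoted by $x_K(\eta)$. The regular directions are the points where $h_K$ is differentiable \cite[Corollary~1.7.3]{Schneider}. They thus have full measure, and at such a point
\begin{equation}\label{eq-contact}
x_K(\eta)=h_K(\eta)\,\eta+\nabla h_K(\eta),\qquad |x_K|^2=h_K^2+|\nabla h_K|^2 .
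\end{equation}
If $\eta$ is regular for $K$, the uniqueness of the maximizer has two immediate consequences.
\begin{itemize}
\item[(a)] If $L\in\cK$ and $x_K(\eta)\in L\subset K$, then $\eta$ is regular for $L$ and $x_L(\eta)=x_K(\eta)$.
\item[(b)] If $K_j\to K$ and $x_j$ maximizes $x\cdot\eta$ over $K_j$, then $x_j\to x_K(\eta)$.
\end{itemize}

For $K\in\cK_o$, the radial function is $\rho_K(\xi)=\max\{t\mid t\xi\in K\}$. It is positive and continuous on $\Sm$. For regular $\eta$ we set $T_K(\eta)=x_K(\eta)/|x_K(\eta)|$. Thus $|x_K|=\rho_K\circ T_K$, and $T_K(\eta)$ is the unique maximizer of $\xi\mapsto\rho_K(\xi)\,\xi\cdot\eta$.

\subsection{The Gauss map}
Let $\Omega=p(K)$ be a convex body, and let $P(\xi)=p(\rho_K(\xi)\xi)$ be the radial parameterization of $\partial\Omega$. The Gauss map $G$ sends $z\in\partial\Omega$ to the set of outer unit normals at $z$, that is,
$$
G(z)=\{\zeta\in\dS\mid\langle\zeta,z\rangle=0\text{ and }\langle\zeta,\cdot\rangle\le0\text{ on }\Omega\}.
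$$
Each $\zeta\in\dS$ can be written uniquely as $(s,\eta)/\sqrt{1-s^2}$ with $|s|<1$ and $\eta\in\Sm$, and then $\langle\zeta,p(y)\rangle$ has the sign of $y\cdot\eta-s$. Hence $\zeta\in G(p(x))$ if and only if $s=h_K(\eta)=x\cdot\eta$. It follows that $G(\partial\Omega)$, the boundary of the polar body of $\Omega$, is the Lipschitz hypersurface parameterized by
$$
N(\eta)=\frac{(h_K(\eta),\eta)}{\sqrt{1-h_K(\eta)^2}},\qquad\eta\in\Sm .
$$
Moreover, for $\eta$ regular and $E\subset\Sm$,
\begin{equation}\label{eq-gauss}
N(\eta)\in G(P(E))\iff T_K(\eta)\in E .
\end{equation}

\section{The curvature measure and its properties}\label{sec-measure}

\subsection{Definition and formula}
We use the definition of \cite{BC}.

\begin{definition}\label{def-mu}
The curvature measure $\mu_K$ of the convex body $\Omega=p(K)$ assigns to a Borel set $E\subset\Sm$ the area of $G(P(E))$, for the metric induced by $\dS$ on $G(\partial\Omega)$.
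\end{definition}

For $x\in\Bb$ and $\eta\in\Sm$, put
$$
k(x,\eta)=\frac{\sqrt{1-|x|^2}}{\bigl(1-(x\cdot\eta)^2\bigr)^{\frac{m+1}2}} .
$$

\begin{lemma}\label{lem-formula}
For $K\in\cK_o$ and every Borel set $E\subset\Sm$,
\begin{equation}\label{eq-formula}
\mu_K(E)=\int_{T_K^{-1}(E)}k(x_K(\eta),\eta)\,d\sigma(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_K=\tanh\tau$, so that $N(\eta)=(\sinh\tau,\cosh\tau\,\eta)$. At regular points the induced metric is
$$
\cosh^2\tau\,\can-d\tau^2=\frac1{1-h^2}\Bigl(\can-\frac{dh^2}{1-h^2}\Bigr).
$$
It is positive definite, since $h^2+|\nabla h|^2<1$ by \eqref{eq-contact}. Its area density with respect to $\sigma$ is
\begin{equation}\label{eq-density}
\frac{\sqrt{1-h^2-|\nabla h|^2}}{(1-h^2)^{\frac{m+1}2}}=k(x_K(\eta),\eta).
\end{equation}
The formula now follows from \eqref{eq-gauss}.
\end{proof}

We define the \emph{total curvature} of any $K\in\cK$ by
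$$
A(K)=\int_{\Sm}k(x_K(\eta),\eta)\,d\sigma(\eta).
$$
For $K\in\cK_o$ this is $\mu_K(\Sm)$. The identity \eqref{eq-density} holds for all $K\in\cK$, and $A$ is continuous on $\cK$ by (b) and dominated convergence.

The following computation will account for the vertex condition, in both directions.

\begin{lemma}\label{lem-cap}
For $0<R<1$ and $0<\theta<\frac\pi2$, the number
$$
v(R,\theta)=\int_{B(\xi,\theta)}k(R\xi,\eta)\,d\sigma(\eta)
$$
is independent of $\xi\in\Sm$, is smaller than $\frac12\sigma(\Sm)$, and tends to $\frac12\sigma(\Sm)$ as $R\to1$.
\end{lemma}

\begin{proof}
Let $b=\sqrt{1-R^2}$ and let $t$ be the distance from $\eta$ to $\xi$. The substitution $\tan s=b^{-1}\tan t$ gives
$$
k(R\xi,\eta)\sin^{m-1}t\,dt=\frac{b\,\sin^{m-1}t\,dt}{(\sin^2t+b^2\cos^2t)^{\frac{m+1}2}}=\sin^{m-1}s\,ds .
$$
So $v(R,\theta)$ is the $\sigma$-measure of a ball of radius $\arctan(b^{-1}\tan\theta)$.
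\end{proof}

\subsection{Necessary conditions}

\subsubsection*{Monotonicity of the total curvature}
We compare $A$ with a Euclidean quantity, a multiple of the mean area of the planar projections:
$$
V(K)=\frac{m\,\sigma(\Sm)}{2\pi}\int\area(K|\Pi)\,d\Pi .
$$
Here $K|\Pi$ is the orthogonal projection of $K$ onto the vector $2$-plane $\Pi$, and $d\Pi$ is the rotation invariant probability measure on such planes. By Lemma~\ref{lem-V}, $V$ is continuous, and when $h_K$ is smooth
\begin{equation}\label{eq-V}
V(K)=\frac12\int_{\Sm}\bigl(mh_K^2-|\nabla h_K|^2\bigr)\,d\sigma .
\end{equation}

\begin{proposition}\label{prop-mono}
If $L\subset K$ are in $\cK$, then $A(K)-A(L)\ge V(K)-V(L)$. In particular, $A(L)<A(K)$ whenever $L\subsetneq K$ and $K\in\cK_o$.
\end{proposition}

\begin{proof}
By continuity and Lemma~\ref{lem-smooth}, we may assume that $h_L$ and $h_K$ are smooth. Let $u=h_K-h_L\ge0$. For $t\in[0,1]$, the set $K_t=(1-t)L+tK\in\cK$ has support function $h=h_L+tu$. Put
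$$
a=(1-h^2)^{-\frac{m+1}2},\qquad W=\sqrt{1-h^2-|\nabla h|^2},\qquad Q=\nabla^2h+h\,\can .
$$
Then $a\ge1$ and $0<W\le1$. Also $Q\ge0$, because $Q$ is the restriction to $T\Sm$ of the Hessian of the $1$-homogeneous extension of $h$, which is convex.

By \eqref{eq-density}, $A(K_t)=\int aW\,d\sigma$. Differentiating and integrating by parts,
$$
\frac d{dt}A(K_t)=\int_{\Sm}u\Bigl(\frac{(m+1)haW}{1-h^2}-\frac{ah}W+\dv\frac{a\nabla h}W\Bigr)d\sigma .
$$
Since $\nabla W=-Q\nabla h/W$, we have
$$
\dv\frac{a\nabla h}W=\frac aW\Delta h+\frac{(m+1)ha\,|\nabla h|^2}{(1-h^2)W}+\frac a{W^3}\,Q(\nabla h,\nabla h).
$$
Using $W^2+|\nabla h|^2=1-h^2$ and $\Delta h+mh=\tr Q\ge0$, we obtain
\begin{align*}
\frac d{dt}A(K_t)&=\int_{\Sm}u\Bigl(\frac aW(\Delta h+mh)+\frac a{W^3}\,Q(\nabla h,\nabla h)\Bigr)d\sigma\\
&\ge\int_{\Sm}u\,(\Delta h+mh)\,d\sigma=\frac d{dt}V(K_t),
\end{align*}
the last equality by \eqref{eq-V}. Integrating over $[0,1]$ proves the first assertion. The second follows because $V$ is strictly increasing (Lemma~\ref{lem-V}).
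\end{proof}

\subsubsection*{The three conditions}

\begin{proposition}\label{prop-necessary}
For every $K\in\cK_o$, the measure $\mu_K$ satisfies conditions (1), (2) and (3) of Theorem~\ref{thm-main}.
\end{proposition}

\begin{proof}
Let $\omega=\Gamma\cap\Sm$, where $\Gamma\ne\R^{m+1}$ is a convex cone containing $0$. We allow $\Gamma=\{0\}$, which gives (1). The closure of $\Gamma$ is still a proper cone, and passing to it enlarges $\omega$ without changing $\omega^*$. So we may assume that $\Gamma$ is closed. Let $L=K\cap\Gamma\subsetneq K$, and let $\eta$ be regular for $K$ and $L$.

If $T_K(\eta)\in\omega$, then $x_L(\eta)=x_K(\eta)\ne0$ by (a). If $\eta\in\omega^*$, then $x_L(\eta)=0$ and $k(x_L(\eta),\eta)=1$. These two cases exclude each other, so \eqref{eq-formula} and Proposition~\ref{prop-mono} give
$$
\mu_K(\omega)+\sigma(\omega^*)\le A(L)<A(K)=\mu_K(\Sm).
$$
This proves (1) and (2).

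Now fix $\xi\in\Sm$ and let $R=\rho_K(\xi)$. If $T_K(\eta)=\xi$, then $x_K(\eta)=R\xi$ and $R\,\xi\cdot\eta\ge\min h_K>0$. Hence $T_K^{-1}(\{\xi\})\subset B(\xi,\theta)$ for some $\theta<\frac\pi2$. By \eqref{eq-formula} and Lemma~\ref{lem-cap}, $\mu_K(\{\xi\})\le v(R,\theta)<\frac12\sigma(\Sm)$.
\end{proof}

\subsection{Uniqueness}
The uniqueness part of Theorem~\ref{thm-main} follows by applying the next comparison principle twice.

\begin{theorem}\label{thm-comparison}
If $K,L\in\cK_o$ and $\mu_L\le\mu_K$, then $L\subset K$.
\end{theorem}

\begin{proof}
Let $M=\conv(K\cup L)\in\cK_o$ and $E=\{\rho_K\ge\rho_L\}$, and let $\eta$ be regular for $M$. The maximum of $x\cdot\eta$ over $M$ is attained on $K\cup L$, so $x_M(\eta)\in K\cup L$. By the definition of $E$, this point belongs to $K$ if $T_M(\eta)\in E$, and to $L$ otherwise. By (a), it equals $x_K(\eta)$ in the first case and $x_L(\eta)$ in the second. Hence \eqref{eq-formula} gives
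$$
A(M)=\mu_M(E)+\mu_M(\Sm\setminus E)\le\mu_K(E)+\mu_L(\Sm\setminus E)\le\mu_K(\Sm)=A(K).
$$
Since $K\subset M$, Proposition~\ref{prop-mono} forces $M=K$.
\end{proof}

\section{An optimization problem with an obstacle}\label{sec-optim}

Let $\mu$ be a finite Borel measure on $\Sm$. Choose functions $\Phi$ and $\Psi$ on $(0,1)$ such that
$$
s\,\Phi'(s)=(1-s^2)^{-\frac{m+1}2},\qquad s\,\Psi'(s)=(1-s^2)^{-\frac12},
$$
and define, for $K\in\cK_o$,
$$
J(K)=\int_{\Sm}\Psi(\rho_K)\,d\mu-\int_{\Sm}\Phi(h_K)\,d\sigma .
$$
Up to an additive constant, this is the functional of \cite{BC} evaluated at the pair $(-\log h_K,\log\rho_K)$. For $0<R<1$, we maximize $J$ over
$$
\cK_R=\{K\in\cK_o\mid\rho_K\le R\}.
$$
A body in $\cK_R$ can always be pushed inwards. A maximizer therefore satisfies a useful inequality even if it touches the obstacle $\{|x|=R\}$.

\begin{proposition}\label{prop-EL}
If $K$ maximizes $J$ over $\cK_R$, then $\mu_K\le\mu$. If in addition $\max\rho_K<R$, then $\mu_K=\mu$.
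\end{proposition}

\begin{proof}
We drop the index $K$ from $\rho$, $h$ and $T$. Let $g$ be a continuous function on $\Sm$, and assume that $g\le0$ or that $\max\rho<R$. For small $t>0$, the set
$$
K_t=\conv\{e^{tg(\xi)}\rho(\xi)\,\xi\mid\xi\in\Sm\}
$$
belongs to $\cK_R$. Its radial function is at least $e^{tg}\rho$, and its support function is $h_t(\eta)=\max_\xi e^{tg(\xi)}\rho(\xi)\,\xi\cdot\eta$.

Let $\eta$ be regular for $K$, and let $\xi_t$ attain this maximum. Then
$$
e^{tg(T(\eta))}h(\eta)\le h_t(\eta)\le e^{tg(\xi_t)}h(\eta).
$$
As $t\to0$, every limit point of $\xi_t$ maximizes $\rho(\xi)\,\xi\cdot\eta$, so $\xi_t\to T(\eta)$. Thus $t^{-1}\log(h_t/h)$ is bounded by $\max|g|$ and tends to $g\circ T$ almost everywhere.

Since $\Psi$ is increasing and $J(K_t)\le J(K)$,
$$
\int_{\Sm}\frac{\Psi(e^{tg}\rho)-\Psi(\rho)}t\,d\mu\le\int_{\Sm}\frac{\Phi(h_t)-\Phi(h)}t\,d\sigma .
$$
Letting $t\to0$ by dominated convergence, and then using \eqref{eq-formula}, we get
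$$
\int_{\Sm}\frac g{\sqrt{1-\rho^2}}\,d\mu\le\int_{\Sm}\frac{g\circ T}{(1-h^2)^{\frac{m+1}2}}\,d\sigma=\int_{\Sm}\frac g{\sqrt{1-\rho^2}}\,d\mu_K .
$$
This holds for all continuous $g\le0$, so $\mu_K\le\mu$. If $\max\rho<R$, it holds for all continuous $g$, so $\mu_K=\mu$.
\end{proof}

\section{Solution of the optimization problem}\label{sec-solving}

In this section $\mu$ satisfies conditions (1)--(3) of Theorem~\ref{thm-main}. The first two yield a maximizer, and the third keeps it away from the obstacle.

\subsection{A maximizer exists}
For $C\subset\Sm$ and $\delta>0$, let
$$
U_\delta(C)=\{\xi\in\Sm\mid\xi\cdot\eta>\delta\text{ for some }\eta\in C\}.
$$

\begin{lemma}\label{lem-uniform}
There is $\delta\in(0,1)$ such that $\mu(U_\delta(C))\ge\sigma(C)+\delta$ for every non-empty closed set $C\subset\Sm$.
\end{lemma}

\begin{proof}
Otherwise there are non-empty closed sets $C_j$ and numbers $\delta_j\to0$ with $\mu(U_{\delta_j}(C_j))<\sigma(C_j)+\delta_j$. After passing to a subsequence, $C_j$ converges in the Hausdorff distance to a non-empty closed set $C$. The set $\omega=C^*$ is convex, possibly empty. It is different from $\Sm$ since it does not meet $C$, and $C\subset\omega^*$.

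Each point outside $\omega$ lies in $U_{\delta_j}(C_j)$ for large $j$, and each point outside $C$ lies outside $C_j$ for large $j$. By Fatou's lemma,
$$
\mu(\Sm\setminus\omega)\le\liminf\mu(U_{\delta_j}(C_j))\le\limsup\sigma(C_j)\le\sigma(C)\le\sigma(\omega^*).
$$
This contradicts (1) if $\omega$ is empty, and (2) otherwise.
\end{proof}

\begin{proposition}\label{prop-max}
For every $R\in(0,1)$, the functional $J$ attains its maximum on $\cK_R$.
\end{proposition}

\begin{proof}
Let $K\in\cK_R$, and write $\rho=\rho_K$, $h=h_K$ and $r=\min h$. For $s\in[r,1]$, the closed set $C=\{h\le s\}$ is not empty. If $\xi\in U_\delta(C)$, then for some $\eta\in C$ we have $\delta\rho(\xi)<\rho(\xi)\,\xi\cdot\eta\le h(\eta)\le s$. Hence Lemma~\ref{lem-uniform} gives
$$
\mu(\{\delta\rho\le s\})\ge\sigma(\{h\le s\})+\delta\qquad\text{for }r\le s\le1 .
$$
We integrate this against $ds/s$ over $[r,1]$. By Fubini's theorem, the left side contributes at most $-\int\log(\delta\rho)\,d\mu$, and the right side exactly $-\int\log h\,d\sigma-\delta\log r$. Therefore
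$$
\int_{\Sm}\log\rho\,d\mu-\int_{\Sm}\log h\,d\sigma\le\delta\log r-\mu(\Sm)\log\delta .
$$
The functions $\Phi-\log$ and $\Psi-\log$ have bounded derivatives on $(0,R]$, so they are bounded there. Thus, for a constant $c$ independent of $K\in\cK_R$,
$$
J(K)\le c+\delta\log\min h_K .
$$
Consequently $J$ is bounded above, and the bodies of a maximizing sequence all contain a fixed ball centered at $0$. By Blaschke's selection theorem, a subsequence converges to some $K\in\cK_R$. The support and radial functions converge uniformly and are bounded away from $0$, so $K$ is a maximizer.
\end{proof}

\subsection{The maximizer does not touch the obstacle}

\begin{proposition}\label{prop-obstacle}
There is $R\in(0,1)$ such that every $K\in\cK_R$ with $\mu_K\le\mu$ satisfies $\max\rho_K<R$.
\end{proposition}

\begin{proof}
By (3) and compactness, $\Sm$ is covered by finitely many open sets of $\mu$-measure less than $\frac12\sigma(\Sm)$. For $\theta\in(0,\frac\pi2)$ small enough, every ball of radius $2\theta$ lies in one of them. By Lemma~\ref{lem-cap}, we can then choose $R$ so that
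$$
\mu(B(\xi,2\theta))<v(R,\theta)\qquad\text{for all }\xi\in\Sm .
$$

Suppose that $K\in\cK_R$ and that $\rho_K(\xi)=R$ for some $\xi$. For regular $\eta\in B(\xi,\theta)$, the point $x=x_K(\eta)$ satisfies
$$
|x|\le R\qquad\text{and}\qquad x\cdot\eta\ge R\,\xi\cdot\eta>0 .
$$
These inequalities give $k(x,\eta)\ge k(R\xi,\eta)$. They also give $T_K(\eta)\cdot\eta\ge\xi\cdot\eta$, so that $T_K(\eta)\in B(\eta,\theta)\subset B(\xi,2\theta)$. By \eqref{eq-formula},
$$
\mu_K(B(\xi,2\theta))\ge v(R,\theta)>\mu(B(\xi,2\theta)),
$$
which is incompatible with $\mu_K\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Necessity is Proposition~\ref{prop-necessary}, and uniqueness follows from Theorem~\ref{thm-comparison}. For existence, take $R$ as in Proposition~\ref{prop-obstacle}, and let $K$ maximize $J$ over $\cK_R$ (Proposition~\ref{prop-max}). By Proposition~\ref{prop-EL} we have $\mu_K\le\mu$, hence $\max\rho_K<R$. The second part of Proposition~\ref{prop-EL} then gives $\mu_K=\mu$.
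\end{proof}

\appendix

\section{Two facts from Euclidean convex geometry}\label{app}

The two lemmas used in the proof of Proposition~\ref{prop-mono} are classical; see \cite{Schneider}. In the second one, $V$ is a multiple of the second intrinsic volume.

\begin{lemma}\label{lem-smooth}
If $L\subset K$ are in $\cK$, there are sets $L_j\subset K_j$ in $\cK$, with smooth support functions, such that $L_j\to L$ and $K_j\to K$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be smooth probability densities on $SO(m+1)$ whose supports shrink to the identity. The function $\eta\mapsto\int h_K(\gamma\eta)\,\chi_j(\gamma)\,d\gamma$ is smooth and at most $\max h_K<1$, and its $1$-homogeneous extension is convex. It is therefore the support function of some $K_j\in\cK$, and it converges uniformly to $h_K$. Define $L_j$ with the same densities. Then $h_{L_j}\le h_{K_j}$.
\end{proof}

\begin{lemma}\label{lem-V}
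The function $V$ is continuous on $\cK$ and satisfies \eqref{eq-V} when $h_K$ is smooth. If $L\in\cK$, $K\in\cK_o$ and $L\subsetneq K$, then $V(L)<V(K)$.
\end{lemma}

\begin{proof}
The continuity of $V$ follows from that of the area of planar compact convex sets.

The support function of $K|\Pi$ is the restriction of $h=h_K$ to the great circle $\Pi\cap\Sm$. When $h$ is smooth, Cauchy's formula gives $\area(K|\Pi)=\frac12\int_0^{2\pi}(h^2-h'^2)$, where $h'$ is the derivative along this circle. At a given point, the mean of $h'^2$ over all unit tangent directions is $|\nabla h|^2/m$. Averaging over $\Pi$, we find
$$
\int\area(K|\Pi)\,d\Pi=\frac\pi{\sigma(\Sm)}\int_{\Sm}\Bigl(h^2-\frac{|\nabla h|^2}m\Bigr)d\sigma ,
$$
which is \eqref{eq-V}.

Finally, if $L\subsetneq K$, then $h_L<h_K$ on a non-empty open set, and the planes meeting this set have positive measure. For such a plane, $L|\Pi$ is a proper closed subset of $K|\Pi$. Since $K|\Pi$ is the closure of its interior, $\area(L|\Pi)<\area(K|\Pi)$. For all other planes the weak inequality holds.
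\end{proof}

\end{document}
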